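\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}

\title{Computer-friendly bases for the representations\\ of all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be a complex representation of degree $d$ of a finite group $G$.
We show that there is a basis in which every matrix $\rho(g)$ can be applied
to a vector with $O(d^{3/2})$ arithmetic operations. The implied constant is
absolute. If $G$ does not involve a Suzuki or Ree group, the bound improves
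to $O(d^{\omega/2+\epsilon})$, where $\omega\le 9/4$ is the exponent of matrix
multiplication. For the symmetric groups, their double covers, and the
quasisimple classical groups of large rank we obtain $O(d^{1+\epsilon})$.

Computation in the monster relies on a basis in which its generators are
products of a few highly structured matrices. Our results show that,
asymptotically, every finite linear group has a basis of this kind.
\end{abstract}

\noindent{\bf Key Words:} Group representation, finite simple groups, linear
complexity, fast Fourier transform

\noindent MSC2020: 20C15, 20C33, 20C40, 68Q25

\section{Introduction}

Let $G$ be a finite subgroup of $\GL_d(\C)$. The usual method for applying an
element of $G$ to a vector takes about $d^2$ operations. For the monster, with
$d=196883$, this is too slow. The computer constructions of that group
\cite{LPWW,HW,Seysen} therefore use bases in which the generators have a special
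shape. Seysen \cite{Seysen}, building on Conway \cite{Conway}, writes each
generator as a product of monomial matrices and at most six layers of
$2\times2$ Hadamard matrices. The software based on his construction has been
used to complete the list of maximal subgroups of the monster \cite{DLP}.

Such bases do not exist for infinite linear groups in general. The conjugacy
classes of pairs of $d\times d$ matrices depend on $d^2+1$ parameters, so a
generic pair requires $\Omega(d^2)$ operations in every basis. In this paper we
show that finiteness alone forces the existence of a fast basis. More
precisely, by Theorem~\ref{main} there is a single basis in which {\em every}
element of $G$ can be applied to a vector with
\begin{itemize}
\item $O(d^{3/2})$ operations, for all finite groups $G$;
\item $O(d^{\omega/2+\epsilon})$ operations, if no section of $G$ is a simple
Suzuki or Ree group;
\item $O(d^{1+\epsilon})$ operations, if $G$ is solvable, symmetric, a double
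cover of a symmetric group, or quasisimple and not of Lie type of small rank.
\end{itemize}
Here $\omega$ is the exponent of matrix multiplication. By the recent bound
$\omega\le9/4$, see \cite{OAI,Li}, the second exponent is at most
$9/8+\epsilon$. Our proofs need only the classical bound $\omega<2.38$, see
\cite{BCS}. They use the classification of the finite simple groups.

The closest earlier work concerns the Fourier transform on $G$. Bases adapted
to chains of subgroups go back to Young's seminormal form. They have been used
for fast transforms by Clausen \cite{Clausen}, by Maslen and Rockmore \cite{MR},
and by many others. Umans \cite{Umans} has combined Clifford theory with fast
matrix multiplication to compute the Fourier transform on any $G$ with
$O(|G|^{\omega/2+\epsilon})$ operations. In that setting a matrix $\rho(g)$ is
applied to at least $d$ vectors at once, so it may be dense. Quasi-linear
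transforms for solvable groups and for $\SL_2(q)$ are given in \cite{QL}, and
we claim no novelty for these two cases. We are not aware of an earlier bound
$O(d^{2-c})$, $c>0$, for a single vector and an arbitrary finite group.

Our method imitates Conway's {\em dictionary} \cite{Conway}. This passes between
bases adapted to conjugate subgroups, and it is simple because these subgroups
have a large intersection. By Schur's lemma, a matrix that commutes with a
subgroup $H$ is a direct sum of matrices $X\otimes I_b$. The size of $X$ is the
multiplicity of an irreducible $H$-module, and $b$ is its degree. So a single
vector can be treated as a collection of matrices. We bound the multiplicities
by counting orbits of $G$ on tuples of cosets of $H$. The main task is to join a
basis to each of its images under $G$ by a short sequence of such changes and
of abelian Fourier transforms. For the groups of Lie type this is done in
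section~\ref{sec:Lie} by walking through the building.

The results are asymptotic, and the circuits are not required to be easy to
find. In particular, they do not speed up the existing implementation of the
monster. We also do not reach the bound $O(d^{1+\epsilon})$ for all groups. For
each $\epsilon$ that question is reduced to finitely many families of groups of
Lie type.

\section{The cost of a change of basis}
\label{sec:cost}

All modules are finite-dimensional over $\C$. We use Clifford theory as in
\cite{Isaacs}, Chapters 6 and 11.

\subsection{Linear circuits}

A gate of a {\em linear circuit} computes $\alpha x+\beta y$ from two earlier
values $x,y$, with constants $\alpha,\beta\in\C$. For an $n\times n$ matrix $M$
let $L(M)$ be the least number of gates needed to compute $v\mapsto Mv$. We call
$c(M)=L(M)/n$ the {\em cost} of $M$. So costs are counted per co-ordinate.
Permutation matrices have cost $0$, monomial matrices have cost at most $1$, and
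always $c(M)\le n$. Furthermore,
\[
 c(MM'),\; c(M\otimes M')\le c(M)+c(M'),\qquad
 c(M\oplus M')\le\max(c(M),c(M')).
\]
The Fourier transform on an abelian group of order $n>1$ and its inverse have
cost $O(\log n)$, see \cite{BCS}, Chapter 13.

The {\em distance} between two bases of a space $V$ is the larger of the costs
of the two transition matrices. It satisfies the triangle inequality. The matrix
of $g\in\GL(V)$ in a basis $\bb$ has cost at most the distance between $\bb$ and
$g\bb$. For $\Gamma\le\GL(V)$ let $\kappa(\Gamma)$ be the least number such
that, in some basis, all elements of $\C^\times\Gamma$ have cost at most
$\kappa(\Gamma)$.

Throughout the paper we fix a number $\theta$ with
\[
 (\omega-2)/2<\theta<1/4 .
\]
Implied constants may depend on $\theta$.

\begin{Lemma}
\label{blocks}
Let $M=\bigoplus_i X_i\otimes I_{b_i}$, where $X_i$ is any $m_i\times m_i$
matrix, and put $n=\sum m_ib_i$. Then
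\begin{align}
c(M)&\le \max\nolimits_i m_i, \label{b1}\\
c(M)&=O\big(\max\nolimits_i\,\max(1,m_i/b_i)\min(m_i,b_i)^{2\theta}\big),
\label{b2}\\
c(M)&=O\big((1+{\textstyle\sum} m_i^2/n)\,n^\theta\big). \label{b3}
\end{align}
\end{Lemma}

\begin{proof}
The first bound is clear. Applying $X\otimes I_b$ means multiplying $X$ by an
$m\times b$ matrix. With $s=\min(m,b)$ this splits into $O(m^2b/s^3)$ products of
$s\times s$ matrices. The recursive bilinear algorithm for such a product takes
$O(s^{2+2\theta})$ operations. It becomes a linear circuit when the first factor
is fixed. Hence $L(X\otimes I_b)=O(\max(m^2,mb)\,s^{2\theta})$. This gives
(\ref{b2}), and also (\ref{b3}), since $s^2\le mb\le n$.
\end{proof}

\subsection{Multiplicities and adapted bases}

\begin{Lemma}
\label{mult}
Let $\chi$ be an irreducible character of $G$, let $H\le G$, and let $m_\tau$ be
the multiplicities of the irreducible characters $\tau$ of $H$ in $\chi$. Let
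$o_k$ be the number of orbits of $G$ on $(G/H)^k$. Then
\[
 \sum m_\tau^2\le|G:H|\qquad\mbox{and}\qquad
 \sum m_\tau^2\le\big(\chi(1)^2o_k\big)^{1/k}\quad\mbox{for all } k\ge1 .
\]
\end{Lemma}

\begin{proof}
Let $\pi$ be the permutation character on $G/H$. By Frobenius reciprocity,
$\sum m_\tau^2$ is the mean of $\pi$ for the probability measure $|\chi(g)|^2/|G|$
on $G$. So it is at most $\pi(1)$. By Jensen's inequality its $k$-th power is at
most $|G|^{-1}\sum_g|\chi(g)|^2\pi(g)^k\le\chi(1)^2o_k$.
\end{proof}

Let $G=H_0\ge\dots\ge H_k=1$ be a chain of subgroups. A basis of a $G$-module $V$
is {\em adapted} to the chain if, for each $j$, it is a disjoint union of bases
of irreducible $H_j$-submodules, and isomorphic summands afford equal matrices
when suitably ordered. Such bases exist by induction on $k$. The partitions for
different $j$ are nested, because the intersection of two submodules spanned by
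basis vectors is again such a submodule. The {\em width} of the chain on $V$ is
the largest multiplicity of an irreducible $H_j$-module in an irreducible
$H_{j-1}$-submodule of $V$, for $1\le j\le k$.

\begin{Lemma}
\label{chain}
Let $V$ be irreducible. Two bases adapted to the same chain of length $k\ge1$ and
width at most $m$ have distance at most $km$.
\end{Lemma}

\begin{proof}
For $k=1$ we have $\dim V\le m$. Let $k>1$. Change the first basis inside each of
its $H_1$-summands so that it affords the matrices used in the second basis. By
induction this costs at most $(k-1)m$. By Schur's lemma and (\ref{b1}) the
remaining change costs at most $m$.
\end{proof}

A basis adapted to a chain is also adapted to every subchain. So we may compare
bases for two different chains by deleting the terms in which they differ.

\section{Standard bases for solvable groups}
\label{sec:solv}

For a finite group $S$ put $\ell(S)=\log^3(2|S|)$.

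\begin{Definition}
Let $S$ be solvable. A basis of an irreducible $S$-module is {\em standard} for a
composition series $S=S_0>\dots>S_n=1$ if, for each $j$, it is a disjoint union of
bases of irreducible $S_j$-submodules. A basis of any $S$-module is
{\em $S$-standard} if it is a disjoint union of bases of irreducible submodules,
each standard for some composition series.
\end{Definition}

The restriction of an irreducible module to a normal subgroup of prime index is
multiplicity-free. So each series has a standard basis, and this is unique up to
order and scalar factors.

\begin{Lemma}
\label{solv}
Two $S$-standard bases of an irreducible module have distance $O(\ell(S))$.
\end{Lemma}

\begin{proof}
Two composition series $(S_j)$ and $(S'_j)$ can be joined by at most $n^2$ steps,
each changing one term. Indeed, let $k$ be maximal with $S'_k\not\le S_1$. For
$j=k,k-1,\dots,1$ in turn, replace $S'_j$ by $S'_{j-1}\cap S_1$. Each step gives a
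composition series, and the last one contains $S_1$. Now use induction on $n$.

So assume that one series contains $A>M>H$, the other contains $A>M'>H$, and all
other terms agree. Then $A/H$ is a product of two groups of prime order. The two
bases determine the same irreducible $A$-summands. Let $W$ be one of them. If
$W|_H$ is multiplicity-free, the two bases of $W$ differ by a monomial matrix.

Otherwise the inertia group in $A/H$ of a constituent $\tau$ of $W|_H$ is not
cyclic. Then $A/H\cong C_r\times C_r$ for a prime $r$, and $W=\tau\otimes\C^r$.
Generators of $M/H$ and $M'/H$ act projectively on $\C^r$ by matrices $x,y$ with
$xy=\zeta yx$, where $\zeta$ is a primitive $r$-th root of unity. Up to scalars,
our bases are the tensor products of one basis of $\tau$ with the eigenbases of
$x$ and of $y$. These eigenbases differ by a Fourier transform of order $r$ and
monomial matrices. Thus each step costs $O(\log|S|)$.
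\end{proof}

We may therefore always assume that the series passes through a given subnormal
subgroup. We may also arrange that isomorphic summands afford equal matrices. By
Schur's lemma we obtain:

\begin{Corollary}
\label{two}
Let $V$ be an $S$-module whose irreducible constituents have degrees $b_i$ and
multiplicities $m_i$. Then two $S$-standard bases of $V$ have distance at most
$O(\ell(S))$ plus any of the bounds in Lemma~\ref{blocks}.
\end{Corollary}

We also have to restrict to certain subgroups that are not subnormal.

\begin{Lemma}
\label{torus}
Let $B=U\rtimes T$, with $U$ a $p$-group and $T$ an abelian $p'$-group. Let
$Y\le U$ be abelian and $T$-invariant. Let $W$ be an irreducible $B$-module, $\tau$
an irreducible $U$-submodule, and $T_0$ its inertia group in $T$. Then
$W=\bigoplus_{t\in T/T_0}t\tau$. Assume that $YT_0$ acts on $\tau$ as an abelian
group. Then every $B$-standard basis of $W$ can be changed to a $YT$-standard basis
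by steps of total distance $O(\ell(B))$ and one matrix $X\otimes I_{|T:T_0|}$, with
$X$ of size $\dim\tau$. If $T_0$ acts on $\tau$ by scalars, this matrix is not needed.
\end{Lemma}

\begin{proof}
By coprimality $\tau$ extends to $UT_0$. Since $T_0$ is abelian, all irreducible
$UT_0$-modules above $\tau$ are extensions. This gives the decomposition of $W$.

Let $\ft$ be a standard basis of $\tau$ for a series of $U$ through $Y$. By
Lemma~\ref{solv}, applied to $B$ and to $U$, we may pass to the union of the
translates $t\ft$, $t\in T/T_0$. Next we replace $\ft$ by an eigenbasis for
$YT_0$, in all translates at once. This is the matrix $X\otimes I$. If $T_0$ acts by
scalars, $\ft$ is already such an eigenbasis.

Let $e$ belong to this eigenbasis, and let $T_1\ge T_0$ be the stabilizer in $T$ of
the character of $Y$ on $e$. Up to monomial matrices, a Fourier transform on
$T_1/T_0$ changes the vectors $te$, $t\in T_1/T_0$, to eigenvectors $v$ of $YT_1$.
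We do the same in the translates under $T/T_1$. For each $v$ the vectors $tv$,
$t\in T/T_1$, afford distinct characters of $Y$. So they form a standard basis of an
irreducible $YT$-module.
\end{proof}

\section{Reduction to quasisimple groups}
\label{sec:red}

For $E\le\GL(V)$ let $\mathcal N(E)$ be its normalizer in $\GL(V)$. Let $\alpha>0$.
We say that a class $\mathcal S$ of non-abelian finite simple groups has
{\em exponent} $\alpha$ if $\kappa(\mathcal N(E))=O(d^\alpha)$ for all irreducible
quasisimple groups $E\le\GL_d(\C)$ with $E/Z(E)\in\mathcal S$. Adding finitely many
simple groups to $\mathcal S$ does not affect this property. The following reduction
uses the familiar case distinction of \cite{Asch}.

\begin{Lemma}
\label{red}
Let $\mathcal S$ have exponent $\alpha$. Then $\kappa(G)=O(d^\alpha)$ for all finite
groups $G\le\GL_d(\C)$ whose non-abelian simple sections lie in $\mathcal S$.
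\end{Lemma}

\begin{proof}
We may assume that $V=\C^d$ is irreducible and $d\ge2$. Put $F(d)=C(d^\alpha-1)$ for
a large constant $C$. Then $F(a)+F(b)\le F(ab)$. We show $\kappa(G)\le F(d)$ by
induction. Replace $G$ by $\C^\times G\cap\SL(V)$. This preserves $\kappa$ and the
non-abelian simple sections, and now $Z=Z(G)$ has order $d$. Let $N/Z$ be a minimal
normal subgroup of $G/Z$.

If $V|_N$ is not homogeneous, then $V$ is induced from a homogeneous component $W$,
which is irreducible under its stabilizer. Take an optimal basis of $W$ and its
translates. Then $\C^\times G$ acts by block monomial matrices whose blocks have cost
at most $\max(1,F(\dim W))\le F(d)$.

If $V|_N$ is homogeneous and reducible, then $V=V_1\otimes V_2$ with
$\dim V_i\ge2$, and $G$ acts projectively and irreducibly on each factor. The tensor
product of optimal bases gives $\kappa(G)\le F(\dim V_1)+F(\dim V_2)\le F(d)$.

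So let $N$ be irreducible. If $N/Z$ is abelian, then $|N:Z|=d^2$. The group
$\C^\times G$ permutes the $N$-standard bases, so $\kappa(G)=O(\log^3d)$ by
Lemma~\ref{solv}. Otherwise $N$ is a central product of $Z$ and $t$ quasisimple
groups that are conjugate in $G$. We may write $V=W^{\otimes t}$ so that each of
them acts on one factor as the same irreducible group $E\le\GL(W)$. Every element of
$\C^\times G$ is then a permutation of the factors followed by some
$h_1\otimes\dots\otimes h_t$, with $h_i\in\mathcal N(E)$. Hence
$\kappa(G)\le t\,\kappa(\mathcal N(E))\le tF(\dim W)\le F(d)$.
\end{proof}

\section{The alternating groups}
\label{sec:alt}

For representations of small degree we count the operations in the classical
straightening algorithm.

\begin{Lemma}
\label{specht}
Fix $j\ge1$. Let $\lambda$ be a partition of $n\ge2j$ with $\lambda_1=n-j$. Then the
Specht module $S^\lambda$ has a basis in which all permutations have cost $O_j(1)$.
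\end{Lemma}

\begin{proof}
Write $S^\lambda$ as a quotient of the permutation module on the
$\lambda$-tabloids. There are at most $n^j$ tabloids, and we write them with
increasing rows. For each non-standard tabloid $t$ choose a position with
$t(i,k)>t(i+1,k)$. Let
\[
 Y=\{t(i,k),\dots,t(i,\lambda_i)\}\cup\{t(i+1,1),\dots,t(i+1,k)\}.
\]
The sum over the orbit of $t$ under $\mathrm{Sym}(Y)$ is fixed by a Young subgroup
with blocks of sizes $\lambda_1,\dots,\lambda_{i-1},\lambda_i+1$. By Young's rule this
sum vanishes in $S^\lambda$. All its terms other than $t$ have a larger weight
$\sum_x x\cdot\mathrm{row}(x)$. So we can eliminate the non-standard tabloids from any
vector in order of increasing weight, using each relation once. The standard tabloids
therefore span $S^\lambda$, and their number is $\dim S^\lambda$.

A relation with $i\ge2$ has $O_j(1)$ terms. A relation with $i=1$ has at most $n^k$
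terms. In that case $t(2,k)<t(1,k)\le k+j$, so there are only $O_j(n^{j-k})$ such
tabloids. Hence permuting the tabloids and straightening takes $O_j(n^j)$ gates.
Finally $\dim S^\lambda\ge\binom{n-j}{j}$, as we see by placing $1,\dots,j$ in the first
row.
\end{proof}

\begin{Lemma}
\label{alt}
The alternating groups have exponent $\epsilon$ for every $\epsilon>0$.
\end{Lemma}

\begin{proof}
Let $E/Z(E)=A_n$ with $n$ large. An ordering of the $n$ points gives a chain in $E$,
consisting of the pointwise stabilizers of the initial segments and the trivial group.
The group $\mathcal N(E)$ permutes these chains. Exchanging two neighbouring points
changes at most one term. After deleting that term all indices are at most $n^2$, so
the width is at most $n$ by Lemma~\ref{mult}. Any two orderings differ by at most $n^2$
exchanges. Hence $\kappa(\mathcal N(E))=O(n^4)$ by Lemma~\ref{chain}. This suffices if
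$d\ge n^{4/\epsilon}$.

Let $d<n^{4/\epsilon}$. Faithful representations of the double cover have degree at
least $2^{(n-3)/2}$ \cite{Schur}, so $E=A_n$. By \cite{Rasala}, for fixed $k$ and large
$n$ an irreducible character of $S_n$ of degree at most $n^k$ belongs to a partition
whose first row or column has length at least $n-k$. Thus our module is the restriction
of some $S^\lambda$ with $n-\lambda_1$ bounded in terms of $\epsilon$. Then
$\mathcal N(E)=\C^\times S_n$, and Lemma~\ref{specht} applies.
\end{proof}

\section{The groups of Lie type}
\label{sec:Lie}

\subsection{Borel subgroups and minimal parabolic subgroups}
\label{sec:Borel}

For the following facts see \cite{Carter,GLS}. With finitely many exceptions, a
quasisimple group $E$ of Lie type has a universal cover $G$ that is the fixed point group
of a Steinberg endomorphism of a simply connected simple algebraic group. Let $p$ be the
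characteristic and $q$ the field size. We consider the given module $V$, of degree $d$,
as a $G$-module. The elements of $\mathcal N(E)$ induce automorphisms of $G$. These
permute the Borel subgroups and the parabolic subgroups, and they act on types by a
symmetry of the Coxeter diagram. By \cite{LS} we have $d\ge(q-1)/2$, again with finitely
many exceptions.

Let $I$ be the set of nodes of the Coxeter diagram of the $BN$-pair. The {\em rank} of
$G$ is $|I|$. For a Borel subgroup $B$ and $J\subset I$ let $P_J\ge B$ be the parabolic
subgroup of type $J$. Two distinct Borel subgroups are {\em adjacent} if they lie in a
common parabolic subgroup $P$ of type $\{i\}$. Any two Borel subgroups are joined by a
sequence of adjacent ones. The number of steps is at most the length of the longest
element of the Weyl group.

Adjacent Borel subgroups contain a common maximally split torus $T$. Let $L\ge T$ be
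the Levi complement in $P$. Let $Z\le T$ be the group of rational points of the centre
of the corresponding algebraic group. We put
\[
 N=O_p(P)Z,\qquad \bar L=P/N=L/Z,\qquad \bar T=T/Z .
\]
Then $N$ lies in all Borel subgroups of $P$. Except in the Suzuki and Ree families,
$\bar L$ is one of the groups
\[
 \mathrm{PSL}_2(Q),\ \mathrm{PGL}_2(Q)\quad(Q\in\{q,q^2,q^3\}),\qquad
 \mathrm{PSU}_3(q),\ \mathrm{PGU}_3(q).
\]

\subsection{Classical groups of large rank}

\begin{Lemma}
\label{large}
There is a constant $C$ such that $\kappa(\mathcal N(E))\le d^{C/\sqrt n}(\log d)^C$ if
$G$ is classical of rank $n\ge5$.
\end{Lemma}

\begin{proof}
By \cite{LS} we have $d\ge q^{n/2}$. So $\log|G|=O(\log^2d)$. Number the nodes
$1,\dots,n$ as usual, with node $1$ corresponding to the points of the natural geometry.
In characteristic $2$ we treat odd-dimensional orthogonal groups as symplectic groups.

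Let $a\in J\subset I$, let $K$ be the component of $J$ containing $a$, and put
$\Omega_a=P_J/P_{J\setminus a}$. We call $a$ {\em peripheral} in $J$ if $|K|\le4$, or if
$\Omega_a$ is the set of totally singular subspaces of dimension $1$ or $2$ of the
natural module, or its dual, for the classical group belonging to $K$. For linear
groups all subspaces count as totally singular.

If $a$ is peripheral, then $P_J$ has $q^{O(k^2)}$ orbits on $\Omega_a^k$. For $|K|\le4$
this follows from $|\Omega_a|=q^{O(1)}$. Otherwise it suffices to count orbits on
$2k$-tuples of vectors. By Witt's theorem an orbit of the full isometry group is
determined by the linear relations among the vectors and the values of the forms on
them. The quasisimple classical group has index $O(q)$ in that group, so the claim
follows.

If $a$ and $b$ are both peripheral in $J$, then $P_J/P_{J\setminus\{a,b\}}$ embeds in
$\Omega_a\times\Omega_b$. By Burnside's lemma and the Cauchy--Schwarz inequality, the
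number of orbits on $(\Omega_a\times\Omega_b)^k$ is at most the geometric mean of the
numbers of orbits on $\Omega_a^{2k}$ and $\Omega_b^{2k}$. So it is again $q^{O(k^2)}$. Now
apply Lemma~\ref{mult} with $k=\lceil\sqrt n\,\rceil$ to the irreducible $P_J$-submodules
of $V$. Their restrictions to $P_{J\setminus a}$ and to $P_{J\setminus\{a,b\}}$ have
multiplicities at most
\[
 m=d^{1/k}q^{O(k)}=d^{O(1/\sqrt n)} .
\]
We may assume $m\ge q^4$.

Call an ordering $(a_1,\dots,a_n)$ of $I$ {\em admissible} if each $a_j$ is peripheral in
$\{a_j,\dots,a_n\}$. Consider the chains
\[
 G>P_{\{a_2,\dots,a_n\}}>\dots>P_{\{a_n\}}>B>\dots>1
\]
given by an admissible ordering, a Borel subgroup $B$, and a composition series of $B$.
We allow three kinds of moves between such chains.
\begin{enumerate}
\item Exchange $a_j$ and $a_{j+1}$, if both are peripheral in $\{a_j,\dots,a_n\}$ and the
new ordering is admissible.
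\item Change one term of the composition series.
\item If the series passes through the subgroup $N$ of $P=P_{\{a_n\}}$, replace $B$ by
another Borel subgroup of $P$, keeping the series from $N$ downwards.
\end{enumerate}
The prime divisors of $|B|$ are at most $q+1$, and $|P:N|\le q^8$. So by
Lemma~\ref{mult} the chains before and after any move have a common subchain of width at
most $m$. By Lemma~\ref{chain} their adapted bases have distance at most $m\log_2|G|$.

Starting with $(1,\dots,n)$, we can shift any node $i$ to the end by moves of the first
kind. Indeed, $i$ and $i+1$ are peripheral in $\{i,\dots,n\}$, and $i$ and $l$ are
peripheral in $\{i\}\cup\{l,\dots,n\}$ for $l\ge i+2$. Using the first part of the proof
of Lemma~\ref{solv}, we can therefore pass to any adjacent Borel subgroup and any
composition series.

The case $i=n-1$ also gives the image of $(1,\dots,n)$ under the symmetry of $D_n$. In
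type $A_n$ we reach $(n,\dots,1)$ by shifting $n$ to the first position, then $n-1$ to
the second, and so on. Each exchange involves the two ends of the remaining interval.
Thus a chain with ordering $(1,\dots,n)$ is joined to each of its images under
$\mathcal N(E)$ by $(\log|G|)^{O(1)}$ moves.
\end{proof}

\subsection{The groups $\SL_2(Q)$ and $\SU_3(Q)$}

In the rest of section~\ref{sec:Lie} the Lie type is fixed and the field is large. So
$\ell(G)=O(\log^3d)$. Since $\mathcal N(E)$ permutes the Borel subgroups,
$\kappa(\mathcal N(E))$ is at most the largest distance between a $B$-standard and a
$B'$-standard basis of $V$, for Borel subgroups $B$ and $B'$.

\begin{Lemma}
\label{sl2}
Let $M=M_0T$, where $M_0\trianglelefteq M$ is $\SL_2(Q)$ or $\mathrm{PSL}_2(Q)$, and
$|M:M_0Z(M)|\le2$. Assume that $T$ is an abelian $p'$-group which normalizes two distinct
Sylow $p$-subgroups $Y,Y'$ of $M_0$ and contains their common normalizer in $M_0$. Then
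all $YT$-standard and $Y'T$-standard bases of an irreducible $M$-module have mutual
distance $O(\ell(M))$.
\end{Lemma}

\begin{proof}
The module is a sum of at most two irreducible $M_0$-modules. Their characters have degree
at most $Q+1$, and absolute value at most $2$ on the non-central elements of the split
torus. So each character of $T$ has multiplicity $O(1)$, and any two eigenbases for $T$
have distance $O(1)$. By Lemma~\ref{torus}, with the trivial group as the abelian subgroup,
each of our bases has distance $O(\ell(M))$ from such an eigenbasis.
\end{proof}

\begin{Lemma}
\label{su3}
Let $\SL_2(Q)\le R\le\GL_2(Q)$ or $\SU_3(Q)\le R\le\GU_3(Q)$. Let $W$ be an irreducible
$R$-module of degree $n$, and let $B,B'$ be Borel subgroups of $R$. Then every $B$-standard
basis of $W$ has distance $O(n^\theta+\log^3Q)$ from every $B'$-standard basis.
\end{Lemma}

\begin{proof}
The linear case is contained in Lemma~\ref{sl2}. In the unitary case write $B=UT$ and
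$B'=U'T$. Put $Y=Z(U)=[U,U]$, $Y'=Z(U')$, $H=YT$, $H'=Y'T$ and $T_0=C_T(Y)$. The group $T$
is transitive on the $Q-1$ non-trivial characters $\psi$ of $Y$, with stabilizer $T_0$. Above
each $\psi$ there is a unique irreducible $U$-module $\tau_\psi$, and it has degree $Q$. In
particular, $n\ge Q(Q-1)$ if $Y$ acts non-trivially. We also have $n=O(Q^3)$ by \cite{SF}.

First apply Lemma~\ref{torus} to the irreducible $B$-summands of $W$. On those where $Y$ acts
trivially no extra matrix is needed. On the others we need a matrix $X\otimes I_{Q-1}$ with
$X$ of size $Q$. By (\ref{b2}) it has cost $O(Q^{2\theta})=O(n^\theta)$. So we can pass from
any $B$-standard basis to an $H$-standard basis within the required distance.

Next we compare two $H$-standard bases. An irreducible $H$-module either has degree $1$ and is
trivial on $Y$, or has degree $Q-1$ and is induced from a character $\psi\otimes\xi$ of
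$Y\times T_0$.

The modules of degree $1$ lie in the sum of the eigenspaces of $U$. The fixed space of $U$ has
dimension at most $2$, by the Bruhat decomposition. Each non-trivial linear character of $U$
occurs at most once, by the multiplicity one theorem for Gelfand--Graev representations
(\cite{Carter}, Theorem 8.1.3). Since $T$ has at most three orbits on these characters, each
$H$-module of degree $1$ has multiplicity at most $5$.

The $\psi$-eigenspace of $Y$ is a sum of at most $n/(Q(Q-1))=O(Q)$ extensions of $\tau_\psi$ to
$UT_0$. An element $t\in T_0\setminus Z(R)$ fixes no non-trivial element of $U/Y$. It acts
monomially on the natural basis of $\mathrm{End}(\tau_\psi)$ indexed by $U/Y$. So its trace on
each extension has absolute value $1$. As $|T_0:Z(R)|\ge(Q+1)/3$, each character $\xi$ occurs at
most four times in each extension. Thus an $H$-module of degree $Q-1$ has multiplicity $O(Q)$ in
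$W$. By Corollary~\ref{two} and (\ref{b2}), two $H$-standard bases have distance
$O(n^\theta+\log^3Q)$.

The same statements hold for $B'$ and $H'$, and we are done if $B=B'$. Otherwise
$M_0=\langle Y,Y'\rangle\cong\SL_2(Q)$, and $M=M_0T$ satisfies the assumptions of
Lemma~\ref{sl2}. Decomposing $W$ into irreducible $M$-modules, we find an $H$-standard and an
$H'$-standard basis at distance $O(\log^3Q)$.
\end{proof}

\subsection{The Suzuki groups and the small Ree groups}

\begin{Lemma}
\label{suz}
The groups ${}^2B_2(q)$ and ${}^2G_2(q)$ have exponent $1/2$.
\end{Lemma}

\begin{proof}
We use the structure and the character degrees given in \cite{Suzuki,Ward}. Let $\chi$ be the
character of $V$. By the triangle inequality it suffices to consider distinct Borel subgroups
$B=UT$ and $B'=U'T$. Here $T$ is cyclic of order $q-1$. Its largest subgroup $T_1$ of odd order
has index $1$ for ${}^2B_2$ and index $2$ for ${}^2G_2$. In both cases $UT_1$ is a Frobenius
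group. So a non-trivial $t\in T_1$ lies in exactly two Borel subgroups. It follows that
$|C_G(t)|\le2q$ and $|\chi(t)|\le\sqrt{2q}$. Also, Lemma~\ref{torus} applies to $UT_1$ with no
extra matrix, because either $T_0=1$ or $\tau$ is trivial.

For ${}^2B_2(q)$ we have $q\le d\le2q^2$. By Lemma~\ref{torus} we can pass from both standard
bases to eigenbases for $T$. The characters of $T$ have multiplicity at most
$d/(q-1)+\sqrt{2q}=O(\sqrt d)$. Now use (\ref{b1}).

For ${}^2G_2(q)$ we have $q^2/2\le d\le2q^3$. The involution $i\in T$ has centralizer
$\langle i\rangle\times M$ with $M\cong\mathrm{PSL}_2(q)$. Put $Y=C_U(i)$ and $Y'=C_{U'}(i)$.
Then $H=YT_1$ and $H'=Y'T_1$ are Borel subgroups of $M$. By Lemmas~\ref{solv} and~\ref{torus} we
can pass from a $B$-standard basis to a $UT_1$-standard one, and then to an $H$-standard one,
within distance $O(\ell(G))$. The same holds for $B'$ and $H'$. By Lemma~\ref{sl2}, some
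$H$-standard basis has distance $O(\ell(G))$ from an $H'$-standard basis. So it remains to compare
two $H$-standard bases, using Corollary~\ref{two}.

The irreducible $H$-modules have degree $1$ or $(q-1)/2$. A non-trivial $y\in Y$ has its
centralizer in $B$, so $|\chi(y)|\le q^2$. The elements of $H\setminus Y$ are conjugate to
non-trivial elements of $T_1$. Hence a linear character of $H$ has multiplicity at most
\[
 (d+q^3)/|H|+\sqrt{2q}=O(q)=O(\sqrt d).
\]
The other constituents have multiplicity $O(d/q)$. By (\ref{b2}) their blocks have cost
$O(d\,q^{2\theta-2})$. This is $O(\sqrt d)$, since $d\le2q^3$ and $2\theta<1/2$.
\end{proof}

\subsection{Extending the bounds from rank one to any fixed rank}

We use the notation of section~\ref{sec:Borel}.

\begin{Lemma}
\label{orbits}
Let $\bar L$ be of type $A_1(Q)$ or ${}^2A_2(q)$. Let $S\le\bar L$ be a subgroup not containing the
socle, and let $\tilde S$ be its preimage in $L$. Then the irreducible characters of $\tilde S$ have
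degree $O(|\bar T|)$, and $\bar T$ has $O(|\bar L:S|/|\bar T|)$ orbits on $\bar L/S$.
\end{Lemma}

\begin{proof}
By Burnside's lemma the second claim is equivalent to
\begin{equation}
\label{fpr}
 \sum_{1\ne t\in\bar T}|t^{\bar L}\cap S|\,/\,|t^{\bar L}|=O(1).
\end{equation}
Note that each conjugacy class meets $\bar T$ in at most six elements. We use the lists of
subgroups due to Dickson, Mitchell and Hartley, see \cite{BHR}. They show that $|S|=O(Q^2)$ in type
$A_1$. In type ${}^2A_2$ they show that $|S|=O(q^4)$ or $S$ lies in a Borel subgroup.

In type $A_1$ we have $|\bar T|\ge(Q-1)/2$. All irreducible characters of $L$, and hence of
$\tilde S$, have degree $O(Q)$. Each class in (\ref{fpr}) has size $\Omega(Q^2)$. This proves both
claims.

In type ${}^2A_2$ we have $|\bar T|\ge(q^2-1)/3$. Since $Z$ is central in $L$, the character degrees
of $\tilde S$ are at most $\sqrt{|S|}$. Those of a Borel subgroup of $L$ are at most $q^2$, by the
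decomposition in Lemma~\ref{torus}. This proves the first claim. An element $t$ with three distinct
eigenvalues has a class of size $\Omega(q^6)$, while $|S|=O(q^5)$. The other $t\ne1$ have classes of
size $\Omega(q^4)$, and it suffices to show that $S$ contains only $O(q^4)$ elements of these classes.
This is clear if $|S|=O(q^4)$. In a Borel subgroup every semisimple element lies in one of $q^3$
conjugates of $\bar T$. Each of them has $O(q)$ elements with a repeated eigenvalue.
\end{proof}

\begin{Lemma}
\label{fixed}
The groups of any fixed Lie type other than ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$ have exponent $\theta$.
The groups of type ${}^2F_4$ have exponent $1/2$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{su3} we may assume that the rank is at least $2$. The number of orbits of $G$ on
$(G/B)^2$ is the order of the Weyl group. So the multiplicities in $V|_B$ satisfy $\sum m_i^2=O(d)$,
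by Lemma~\ref{mult} with $k=2$. By Corollary~\ref{two} and (\ref{b3}), any two $B$-standard bases of
$V$ have distance $O(d^\theta)$.

It therefore suffices to treat adjacent Borel subgroups $B,B'\le P$, and to find just one
$B$-standard and one $B'$-standard basis within the required distance. We do this in each summand $W$
of a decomposition of $V$ into irreducible $P$-modules.

Write $W=\bigoplus_{\tau\in\Omega}W_\tau$ for the decomposition into homogeneous components for $N$.
The group $\bar L$ is transitive on $\Omega$. We have $W_\tau=\tau\otimes\Phi_\tau$, where the
stabilizer $S_\tau\le\bar L$ acts projectively and irreducibly on $\Phi_\tau$. The numbers
$e=\dim\tau$ and $f=\dim\Phi_\tau$ do not depend on $\tau$, and $\dim W=ef|\Omega|$.

Let $\bb$ be a $B$-standard basis of $W$ for a series $(B_j)$ through $N$. It is a union of bases
$\bb_\tau$ of the spaces $W_\tau$. Let $B_\tau$ be the stabilizer of $\tau$ in $B$. Let $B_j\ge N$, and
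let $A$ be an irreducible $B_j$-summand spanned by a part of $\bb$. By Clifford's theorem $A\cap W_\tau$
is zero or irreducible under $B_j\cap B_\tau$. After removing repetitions, the groups $B_j\cap B_\tau$
form a composition series of $B_\tau$. So $\bb_\tau$ is $B_\tau$-standard.

For $t\in T$, the bases $t\bb_\tau$ and $\bb_{t\tau}$ are unions of standard bases of the same
irreducible $B_{t\tau}$-modules. These are the non-zero spaces $A\cap W_{t\tau}$, with $A$ a
$B$-summand. By Lemma~\ref{solv} the two bases have distance $O(\ell(G))$. The same holds for a
$B'$-standard basis $\bb'$ chosen in the same way.

Choose one $\tau$ in each $T$-orbit $\mathcal O\subset\Omega$. For each member of $\mathcal O$ choose
one $t\in T$ mapping $\tau$ to it. After moving $\bb$ and $\bb'$ by a distance $O(\ell(G))$ we may assume
\[
 \bb_\tau=\ft\otimes\ff,\qquad \bb'_\tau=\ft\otimes\ff',\qquad
 \bb_{t\tau}=t\bb_\tau,\qquad \bb'_{t\tau}=t\bb'_\tau .
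\]
Here $\ft$ is an $N$-standard basis of $\tau$, and $\ff,\ff'$ are bases of $\Phi_\tau$. For the first two
equations we have applied Lemma~\ref{solv} to $N$. The transition matrix is now
\begin{equation}
\label{trans}
 \bigoplus\nolimits_{\mathcal O}X_{\mathcal O}\otimes I_{e|\mathcal O|},
\end{equation}
where $X_{\mathcal O}$ is the $f\times f$ transition matrix between $\ff$ and $\ff'$.

\medskip\noindent{\bf Case 1:} $G$ has type ${}^2F_4$.

Then $\bar L$ is $\SL_2(q)$ or ${}^2B_2(q)$, so $f\le\sqrt{|\bar L|}\le q^{5/2}$. By \cite{LS} we have
$d\ge q^4(q-1)\sqrt{q/2}\ge q^5$. So (\ref{trans}) has cost at most $\sqrt d$ by (\ref{b1}). In the
remaining cases we exclude this type.

\medskip\noindent{\bf Case 2:} $S_\tau$ contains the socle of $\bar L$.

Let $R$ be the preimage of $S_\tau$ in $\GL_2(Q)$ or $\GU_3(q)$. It has a perfect normal subgroup with
trivial Schur multiplier and cyclic quotient. Hence $H^2(R,\C^\times)=0$, and $\Phi_\tau$ lifts to an
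irreducible $R$-module. The submodules of $W_\tau$ for a group containing $N$ correspond to its invariant
subspaces in $\Phi_\tau$. So $\ff$ and $\ff'$ are standard for two Borel subgroups of $R$. By
Lemma~\ref{su3} their distance is $O(f^\theta+\log^3q)=O(d^\theta)$.

\medskip\noindent{\bf Case 3:} $S_\tau$ does not contain the socle of $\bar L$.

Let $A\subset W_\tau$ be an irreducible submodule for the preimage of $S_\tau$ in $L$. The image of the
contraction $\tau^*\otimes A\to\Phi_\tau$ is non-zero and invariant, so it is all of $\Phi_\tau$. By
Lemma~\ref{orbits} we obtain $f\le e\dim A=O(e|\bar T|)$. By the same lemma there are
$O(|\Omega|/|\bar T|)$ orbits $\mathcal O$. Therefore
\[
 \sum\nolimits_{\mathcal O}f^2=O(ef|\Omega|)=O(\dim W).
\]
By (\ref{b3}), the matrix (\ref{trans}) and its inverse have cost $O(d^\theta)$.
\end{proof}

\section{The main theorem}

\begin{Theorem}
\label{main}
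Let $\rho$ be a complex representation of degree $d$ of a finite group $G$, and let $\epsilon>0$. In each
of the following cases there is a basis in which every $\rho(g)$, $g\in G$, is computed by a linear circuit
of the stated size.
\begin{enumerate}
\item For every $G$: size $O(d^{3/2})$, with an absolute constant.
\item If $G$ has no simple section ${}^2B_2(q)$ or ${}^2G_2(q)$: size $O_\epsilon(d^{\omega/2+\epsilon})$.
\item If $G$ is solvable, a symmetric group, or a double cover of a symmetric group: size
$O_\epsilon(d^{1+\epsilon})$. The same bound holds if $\rho(G)$ normalizes an irreducible quasisimple group,
unless that group is of Lie type and of rank less than a number $r(\epsilon)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The size in question is at most $d\,\kappa(\rho(G))$. By Lemmas~\ref{alt} and~\ref{large} there is an
$r(\epsilon)$ such that the alternating groups, the sporadic groups, and the groups of Lie type of rank at
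least $r(\epsilon)$ together have exponent $\epsilon$. This proves the last statement. For solvable groups
apply Lemma~\ref{red} to the empty class. An irreducible representation of a symmetric group or of its double
cover either stays irreducible on the preimage of the alternating group or is induced from it. So part 3
follows.

By the classification, the remaining non-abelian simple groups belong to finitely many Lie types. By
Lemmas~\ref{suz} and~\ref{fixed}, with $\theta=1/5$, the class of all non-abelian simple groups thus has
exponent $1/2$. Lemma~\ref{red} gives part 1.

If we omit the types ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, the same argument gives exponent $\theta$ for every
admissible $\theta$. Choose $\theta\le(\omega-2)/2+\epsilon$. Since ${}^2F_4(q)$ contains ${}^2B_2(q)$, the
assumption in part 2 also excludes the sections ${}^2F_4(q)$ with $q\ge8$. So Lemma~\ref{red} gives part 2.
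\end{proof}

If $\omega=2$, then part 2 is optimal up to the $\epsilon$. Whether the exponent $3/2$ can be lowered for the
Suzuki groups remains open.

\section*{Notation}

\begin{tabular}{lll}
Symbol & Description & Section\\[0.5ex]
$B,B'$ & Borel subgroups & \ref{sec:Borel}\\
$c(M)$ & Number of gates per co-ordinate for the matrix $M$ & \ref{sec:cost}\\
$\kappa(\Gamma)$ & Largest cost in $\C^\times\Gamma$, in an optimal basis & \ref{sec:cost}\\
$\ell(S)$ & The number $\log^3(2|S|)$ & \ref{sec:solv}\\
$\bar L,\bar T$ & The rank one quotient $P/N$ and its torus & \ref{sec:Borel}\\
$\mathcal N(E)$ & Normalizer of $E$ in $\GL(V)$ & \ref{sec:red}\\
$P_J$ & Parabolic subgroup of type $J$ & \ref{sec:Borel}\\
$\theta$ & A fixed number with $(\omega-2)/2<\theta<1/4$ & \ref{sec:cost}\\
$\omega$ & Exponent of matrix multiplication over $\C$ & 1
\end{tabular}

\end{document}
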